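\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bg}{\mathbf g}
\newcommand{\hr}{\hat\rho}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qd}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large Sharp criteria for local uniqueness and non-degeneracy\\[2pt] of blowup solutions for Liouville systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

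\noindent{\bf Abstract.} {\small
We consider the Liouville system
\[
-\Delta u_i=\sum_{j=1}^n a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_M h_je^{u_j}}-1\Big),\qquad i=1,\dots,n,
\]
on a closed surface. We show that the solutions concentrating at a non-degenerate critical point of the reduced function form a smooth family, indexed by a height $\lambda$ and a point of the critical hypersurface. Uniqueness and non-degeneracy are decided by the monotonicity in $\lambda$ of one function, which we expand together with its derivatives.

For two or more bubbles and generic $h_i$, this function is of order $\lambda^{-2}$. We then obtain existence, uniqueness and non-degeneracy with none of the non-vanishing conditions of Cheng--Li--Zhang. In the exceptional (balanced) case, non-vanishing conditions suffice when the parameters approach their limit in a parabolic region, whose exponent is optimal. For an arbitrary approach we find sharp sign conditions. An explicit example on a torus shows that the theorems of Cheng--Li--Zhang fail without some such restriction.}

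\tableofcontents

\section{Introduction and main results}

Let $(M,g)$ be a closed connected Riemann surface of area one. This paper concerns concentrating solutions of
\begin{equation}\label{sys}
-\Delta u_i=\sum_{j=1}^n a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_M h_je^{u_j}}-1\Big),\qquad \int_Mu_i=0,\qquad i\in I=\{1,\dots,n\},
\end{equation}
with smooth $h_i>0$ and constants $\rho_i>0$. Two hypotheses on $A=(a_{ij})$ and its inverse $(a^{ij})$ are customary:
\begin{itemize}
\item[$(\mathcal H_1)$] $A$ is symmetric, irreducible and invertible, and $a_{ij}\ge0$;
\item[$(\mathcal H_2)$] $a^{ii}\le0$, $a^{ij}\ge0$ for $i\ne j$, and $\sum_ja^{ij}\ge0$ for every $i$.
\end{itemize}

Systems of this form occur in multi-species chemotaxis, in the statistical mechanics of vortices and in Chern--Simons theory. Their entire solutions were classified in \cite{CSW,LZ10}, and the degree of \eqref{sys} was computed in \cite{LZ11}. Bubbling solutions were analyzed in \cite{LZ13,HZ} and constructed in \cite{CLZ1}. For one equation, sharp estimates go back to Chen--Lin \cite{CL}, and local uniqueness is due to Bartolucci--Jevnikar--Lee--Yang \cite{BJLY}. The closest works to ours are the paper of Cheng--Li--Zhang \cite{CLZ} on uniqueness and non-degeneracy for systems, and those of Ahmedou--Fey--Hu--Zhang \cite{AFHZ1,AFHZ2} on blowup at the critical hypersurface and on its lower side.

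Products and exponentials of vectors are taken componentwise. We write $\one=(1,\dots,1)$ and $m-2$ for $m-2\one$. Put
\[
\Lambda(\sigma)=4\sum_i\sigma_i-\sigma\cdot A\sigma,\qquad \Lambda_{I,N}(\rho)=\Lambda\Big(\frac{\rho}{2\pi N}\Big),\qquad \Gamma_N=\{\rho>0:\Lambda_{I,N}(\rho)=0\}.
\]
Let $\pr$ be the projection onto $\Gamma_N$ along rays from the origin. For $J\subset I$, let $\sigma^J$ be $\sigma$ with the entries outside $J$ replaced by zero, and let
\[
\Pi=\{\sigma>0:\ \Lambda(\sigma)=0,\ \ \Lambda(\sigma^J)>0\text{ for }\emptyset\ne J\subsetneq I\}.
\]
We fix $\rho^*\in\Gamma_N$ and set $\sigma^*=\rho^*/(2\pi N)$. In place of $(\mathcal H_2)$ we mostly use the weaker condition
\begin{itemize}
\item[$(\mathcal H_3)$] $\sigma^*\in\Pi$, and $S:=\sum_{i,j}a^{ij}\neq0$ if $N\ge2$.
\end{itemize}
It also admits $n=1$, and positive definite matrices when $\sigma^*\in\Pi$. For $\hr\in\Gamma_N$ write $m=m(\hr)=A\hr/(2\pi N)$, and
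\[
m_i^*=m_i(\rho^*),\qquad m^*=\min_im_i^*,\qquad \hat I=\{i:m_i^*=m^*\},\qquad \nu=m^*-2.
\]
Then $0<\nu\le2$, and $\nu=2$ only if all $m_i^*=4$.

\begin{definition}\label{def}
Let $q^*=(q_1^*,\dots,q_N^*)$ consist of distinct points. Solutions $u^k$ of \eqref{sys} with parameters $\rho^k\to\rho^*$ are \emph{blowup solutions} at $q^*$ if the densities $\mu_i^k=\rho_i^kh_ie^{u_i^k}/\int_Mh_ie^{u_i^k}$ tend to zero locally uniformly away from these points, and $\mu_i^k\rightharpoonup\rho_i^*\sum_t\varpi_t\delta_{q_t^*}$ for some $\varpi_t>0$.
\end{definition}

Let $G$ be the Green's function of mean zero, $\gamma(x,q)=G(x,q)+\frac1{2\pi}\ln\operatorname{dist}(x,q)$, and $G^*(x;q_t)=\gamma(x,q_t)+\sum_{s\ne t}G(x,q_s)$. The reduced function is
\[
f_{\hr}(q)=\sum_{t=1}^N\sum_{i=1}^n\hr_i\big[\ln h_i(q_t)+\pi m_iG^*(q_t;q_t)\big].
\]
As in \cite{CLZ} we assume
\[
(G):\qquad q^*\text{ is a non-degenerate critical point of }f_{\rho^*}.
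\]
We are interested in two properties.
\begin{itemize}
\item[(U)] Any two sequences of blowup solutions at $q^*$ with the same parameters agree for large $k$.
\item[(ND)] For every sequence of blowup solutions at $q^*$ and large $k$, the linearized problem
\begin{equation}\label{lin}
-\Delta\phi_i=\sum_ja_{ij}\mu_j^k\Big(\phi_j-\frac1{\rho_j^k}\int_M\mu_j^k\phi_j\Big),\qquad\int_M\phi_i=0,
\end{equation}
has only the zero solution.
\end{itemize}
Theorems 1.1 and 1.2 of \cite{CLZ} assert (U) and (ND) under $(\mathcal H_1)$, $(\mathcal H_2)$, $(G)$ and one of three non-vanishing conditions A, B, C.

The answer depends on a further quantity. For $\hr\in\Gamma_N$ near $\rho^*$, let $q(\hr)$ be the critical point of $f_{\hr}$ near $q^*$. At $q=q(\hr)$ put
\[
H_{it}=\ln h_i(q_t)+2\pi m_iG^*(q_t;q_t),\qquad H_t=(H_{it})_{i\in I}.
\]
Let $\ell_1=0$ and $b_1=0$. By \eqref{norm} below, for $t\ge2$ there are unique $\ell_t\in\R$ and $b_t\in\R^n$ with
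\begin{equation}\label{bdef}
H_t-H_1=-\ell_t(m-2)+b_t,\qquad b_t\cdot A^{-1}(m-2)=0.
\end{equation}
We set $b(\hr)=(b_1,\dots,b_N)$ and
\[
Q(\hr)=\frac1{N^2}\sum_{s<t}(b_t-b_s)\cdot A^{-1}(b_t-b_s).
\]
Following \cite{AFHZ1}, we call $q^*$ \emph{balanced} if $b(\rho^*)=0$. This is automatic if $N=1$ or $n=1$. Under $(\mathcal H_2)$ we have $Q\asymp-|b|^2$. Finally, for $i\in\hat I$, put
\[
\Theta_i(\lambda,\hr)=e^{-(m_i-2)\lambda}\ \text{ if }m^*<4,\qquad
\Theta_i(\lambda,\hr)=e^{-2\lambda}\int_0^\lambda e^{(4-m_i)s}ds\ \text{ if }m^*=4.
\]

\begin{theorem}\label{T1}
Assume $(\mathcal H_1)$, $(\mathcal H_3)$ and $(G)$. There are $\lambda_0$, a neighborhood $\mathcal U$ of $\rho^*$ in $\Gamma_N$, and a smooth family $(u,\rho)(\lambda,\hr)$ of solutions of \eqref{sys} on $(\lambda_0,\infty)\times\mathcal U$, such that $\pr\rho=\hr$ and the maximum of $\mu_1$ near $q_1^*$ is $e^{2\lambda}$. With $\Psi(\lambda,\hr)=\Lambda_{I,N}(\rho(\lambda,\hr))$, the following hold.
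\begin{itemize}
\item[(1)] Solutions $(u^k,\rho^k)$ blow up at $q^*$ if and only if, for large $k$, they equal $(u,\rho)(\lambda^k,\hr^k)$ with $\lambda^k\to\infty$ and $\hr^k\to\rho^*$.
\item[(2)] The kernel of \eqref{lin} at $u(\lambda,\hr)$ is trivial if $\partial_\lambda\Psi\ne0$. It is spanned by $\partial_\lambda u\neq0$ if $\partial_\lambda\Psi=0$.
\item[(3)] There are $\delta>0$ and smooth functions $\alpha_i$ $(i\in\hat I)$ and $\alpha_0$ on $\mathcal U$, with $\alpha_0=0$ if $m^*<4$, such that for all $j\ge0$
\begin{equation}\label{main}
\begin{gathered}
\Psi=\frac{Q(\hr)}{\lambda^2}-\sum_{i\in\hat I}\alpha_i(\hr)\Theta_i-\alpha_0(\hr)e^{-2\lambda}+\mathcal E,\\
|\partial_\lambda^j\mathcal E|\le C_j\big(|b(\hr)|^2\lambda^{-3-j}+e^{-(\nu+\delta)\lambda}\big).
\end{gathered}
\end{equation}
\end{itemize}
\end{theorem}

The first consequence needs no condition of type A, B or C.

\begin{theorem}\label{T2}
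Assume $(\mathcal H_1)$, $(\mathcal H_3)$, $(G)$ and $Q(\rho^*)\ne0$; under $(\mathcal H_2)$ the last condition says that $q^*$ is not balanced. Then {\rm(U)} and {\rm(ND)} hold. Given $\rho^k\to\rho^*$, blowup solutions at $q^*$ exist if and only if $Q(\rho^*)\Lambda_{I,N}(\rho^k)>0$ for large $k$. In that case $(\lambda^k)^2\Lambda_{I,N}(\rho^k)\to Q(\rho^*)$.
\end{theorem}

\begin{remark}\rm
For $n,N\ge2$ the unbalanced case is the generic one. Take $c\ne0$ with $c\cdot\rho^*=0$, and a smooth $\chi$ with $\chi(q_1^*)\ne\chi(q_2^*)$. The coefficients $h_ie^{sc_i\chi}$, $s\in\R$, all give the same $f_{\rho^*}$. Since $c$ is not parallel to $m-2$, the point $q^*$ is balanced for at most one $s$.
\end{remark}

Suppose now that $q^*$ is balanced. Write $\alpha_i^*=\alpha_i(\rho^*)$ and $\alpha^*=\sum_{i\in\hat I}\alpha_i^*$. Let $I_i$ be the constants in \eqref{asy} and $K$ the Gauss curvature. If $m^*<4$,
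\begin{equation}\label{aD}
\alpha_i^*=\frac{\nu e^{I_i-H_{i1}}}{\pi N}\lim_{r\to0}\Big[\int_{M\setminus\bigcup_t B_r(q_t^*)}h_ie^{2\pi m^*\sum_sG(x,q_s^*)}dV_g-\frac{2\pi}{\nu r^{\nu}}\sum_te^{H_{it}}\Big].
\end{equation}
If $m^*=4$,
\begin{equation}\label{aL}
\begin{gathered}
\alpha_i^*=\frac{e^{I_i}}N\sum_te^{H_{it}-H_{i1}}L_{it},\\
L_{it}=\Delta\ln h_i(q_t^*)-2K(q_t^*)+8\pi N+\big|\nabla\ln h_i(q_t^*)+8\pi\nabla_1G^*(q_t^*;q_t^*)\big|^2.
\end{gathered}
\end{equation}
The number $\alpha_0^*=\alpha_0(\rho^*)$ is given in \eqref{a0}.

\begin{theorem}\label{T3}
Assume $(\mathcal H_1)$, $(\mathcal H_3)$, $(G)$ and $b(\rho^*)=0$. Let $\bar\alpha=\alpha^*$ if $\alpha^*\ne0$, and $\bar\alpha=\alpha_0^*$ otherwise. Suppose that $\bar\alpha\ne0$ and that $\rho^k\to\rho^*$ satisfies
\begin{equation}\label{par}
|\rho^k-\rho^*|^2\le C|\Lambda_{I,N}(\rho^k)|.
\end{equation}
Then blowup solutions at $q^*$ with parameters $\rho^k$ exist if and only if $\bar\alpha\Lambda_{I,N}(\rho^k)<0$ for large $k$. They are unique and non-degenerate for large $k$.
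\end{theorem}

The condition $\bar\alpha\neq0$ is the corrected form of A, B and C. Condition \eqref{par} holds for every non-tangential approach to $\Gamma_N$. Without it, signs matter.

\begin{theorem}\label{T4}
Assume $(\mathcal H_1)$, $(\mathcal H_3)$, $(G)$, $b(\rho^*)=0$, and also $(\mathcal H_2)$ if $N\ge2$.
\begin{itemize}
\item[(1)] Suppose that $b\equiv0$ near $\rho^*$ and that $\alpha_i^*\ne0$ for all $i\in\hat I$. Then {\rm(U)} and {\rm(ND)} hold if these numbers have the same sign, and both fail otherwise.
\item[(2)] Suppose that $b$ vanishes identically on no neighborhood of $\rho^*$. If $\alpha^*<0$, then {\rm(U)} and {\rm(ND)} both fail. Both hold if $\alpha_i^*>0$ for all $i\in\hat I$. Both also hold if $\alpha^*>0$ and $|b(\hr)|\ge c|\hr-\rho^*|^l$ near $\rho^*$ for some $c,l>0$.
\item[(3)] If $\alpha_i^*<0$ for all $i\in\hat I$, then among any three sequences of blowup solutions at $q^*$ with the same parameters, two agree for each large $k$.
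\end{itemize}
\end{theorem}

In particular, if $\hat I$ is a single index and $\alpha^*\ne0$, then (U) holds exactly when $\alpha^*>0$ or $b\equiv0$ near $\rho^*$.

\begin{example}\label{E1}\rm
Take $M=\R^2/\mathbb Z^2$, $N=1$, $q^*=0$ and
\[
A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\rho^*=(8\pi,8\pi),\qquad h_1=e^{\cos2\pi x_1+\cos2\pi x_2},\qquad h_2=1.
\]
Then $(\mathcal H_1)$, $(\mathcal H_2)$ and $(G)$ hold, $m^*=4$, $L_{11}=8\pi-8\pi^2<0$ and $L_{21}=8\pi>0$. As $L_{11}+L_{21}\ne0$, condition B of \cite{CLZ} holds. By Theorem \ref{T4}(1), both (U) and (ND) fail. Thus Theorems 1.1 and 1.2 of \cite{CLZ} are not valid as stated.
\end{example}

Example \ref{E2} shows that the exponent $2$ in \eqref{par} cannot be increased. Balanced points not covered by Theorem \ref{T4} still obey the exact criterion of Theorem \ref{T1}, but we do not decide it for them. The case $S=0$, $N\ge2$, which $(\mathcal H_2)$ excludes, is not treated.

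The term $Q/\lambda^2$ has a simple origin. Matching $N$ bubbles imposes $n(N-1)$ conditions, while their heights provide only $N-1$ unknowns. The rest is absorbed by the local masses, which differ by amounts of order $1/\lambda$; see \eqref{diff}. This contradicts the power-rate bound for these differences and the necessity of balance in \cite[Theorems 1.2 and 1.6]{HZ}, on which \cite{CLZ} relies. We do not use those results. There is no conflict with \cite{AFHZ1}, which for $N\ge2$ considers only $\Lambda_{I,N}\ge0$.

Our method is a Lyapunov--Schmidt reduction, as in \cite{EF,CLZ1}, with a separate mass vector for each bubble. Several ingredients have earlier sources. Identity \eqref{norm} was used in \cite{HZ} to compare heights. A mass variance identity like \eqref{var} appears in \cite{AFHZ1}, and so does $\alpha^*$ as the leading coefficient along certain non-tangential sequences. The first angular correction appears in \cite{LZ13,AFHZ2}.

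Section 2 collects preliminary results. Section 3 solves a modified problem around the blowup points, and Section 4 matches the bubbles. The theorems are proved in Section 5. The linear theory is in the appendix.

\section{Preliminary results}

The limit system is
\begin{equation}\label{lim}
-\Delta V=Ae^V\ \text{ in }\R^2,\qquad\frac1{2\pi}\int_{\R^2}e^V=\sigma\in(0,\infty)^n.
\end{equation}
We use the following known facts, valid under $(\mathcal H_1)$.

\begin{proposition}\label{known}
\begin{itemize}
\item[(1)] {\rm\cite{CSW}, \cite[Theorem 1.1]{LZ10}.} Problem \eqref{lim} is solvable if and only if $\sigma\in\Pi$. The solution is radial about some point, and is unique up to translation and dilation.
\item[(2)] {\rm\cite[Theorem 2.1]{LZ13}.} If $V$ is centered at $0$, the bounded solutions of $\Delta\phi+Ae^V\phi=0$ are spanned by $Z_0=2+y\cdot\nabla V$, $\partial_1V$ and $\partial_2V$.
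\item[(3)] {\rm\cite[Theorem 2.2]{LZ11}.} If $(\mathcal H_2)$ holds, $\sigma>0$ and $\Lambda(\sigma)=0$, then $\sigma\in\Pi$.
\end{itemize}
\end{proposition}

Let $V(r;\sigma)$ be the radial solution with $V_1(0)=0$, and let $m=A\sigma$. Then
\begin{equation}\label{volt}
V(r)=V(0)-A\int_0^rs\ln\frac rs\,e^{V(s)}ds.
\end{equation}
Hence $-m_i<rV_i'<0$ for $r>0$, and integrability forces $m_i>2$. Since $\sum_i\sigma_i(m_i-4)=0$, we have $\min_im_i\le4$, with equality only if all $m_i=4$. From \eqref{volt},
\begin{equation}\label{asy}
V_i(r)=-m_i\ln r+I_i(\sigma)+O(r^{2-\min_j m_j})\qquad(r\ge1),
\end{equation}
where $\mathbf I=(I_i)=V(0)+A\int_0^\infty s\ln s\,e^Vds$. The remainder keeps its bound under $r\partial_r$.

\begin{lemma}\label{smooth}
Near $\sigma^*$, the map $\sigma\mapsto(V_i(0;\sigma))_{i\ge2}$ is a local diffeomorphism from $\Pi$ to $\R^{n-1}$. The function $\mathbf I$ is smooth, and $(r\partial_r)^j\partial_\sigma^lV=O(\ln(2+r))$ for all $j,l$.
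\end{lemma}

\pf (Compare \cite[Section 3]{LZ10} and \cite[Lemma 2.1]{AFHZ1}.) Consider \eqref{volt} in the space of continuous functions with norm $\sup|V|/\ln(2+r)$. As $m^*>2$, the integral term is a smooth map near $V(\cdot;\sigma^*)$, with compact derivative. The linearized equation is injective by ODE uniqueness. So $V$, $\sigma$ and $\mathbf I$ depend smoothly on $V(0)$.

If a variation $\dot V$ with $\dot V_1(0)=0$ has $\dot\sigma=0$, then $\dot V$ is bounded and radial. It is therefore a multiple of $Z_0$, and so it is zero. The bounds on radial derivatives follow from \eqref{volt}.\qd

\begin{lemma}\label{alg}
\begin{itemize}
\item[(1)] If $\sigma\in\Pi$ and $m=A\sigma$, then
\begin{equation}\label{norm}
(m-2)\cdot A^{-1}(m-2)=4S.
\end{equation}
\item[(2)] $(\mathcal H_2)$ implies $(\mathcal H_3)$ and $Q\asymp-|b|^2$.
\item[(3)] If $0\le\sigma'\le\sigma^*$ and $\Lambda(\sigma')=0$, then $\sigma'=0$ or $\sigma'=\sigma^*$.
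\end{itemize}
\end{lemma}

\pf (1) The left side equals $4S-\Lambda(\sigma)$.

(2) The vector $A^{-1}\one$ is nonnegative and nonzero, so $S>0$. Together with Proposition \ref{known}(3) this gives $(\mathcal H_3)$. Let $a$ be the Perron eigenvalue of $A$, which is simple. For large $c$ the matrix $A^{-1}+c\,\mathrm{Id}$ is nonnegative, and the Perron vector of $A$ is a positive eigenvector of it. So $1/a$ is the largest eigenvalue of $A^{-1}$, and $A$ has no other positive eigenvalue. By \eqref{norm}, the form $A^{-1}$ is then negative definite on the $A^{-1}$-orthogonal complement of $m-2$.

(3) The case $n=1$ is clear. Otherwise write $\sigma_i'=s_i\sigma_i^*$. Let $J$ be a random set containing each $i$ independently with probability $s_i$. Since $a_{ii}\ge0$, we have $\Lambda(\sigma')\ge\mathbb E\,\Lambda((\sigma^*)^J)$. The right side is positive unless all $s_i=0$ or all $s_i=1$.\qd

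We write $G_0(y)=-\frac1{2\pi}\ln|y|$, and often use the elementary bound
\begin{equation}\label{ker}
\Big|\ln\frac{|y-z|}{|z|}\Big|\le\ln(1+|y|)+\ln^+\frac1{|y-z|}+\ln^+\frac1{|z|}.
\end{equation}

\noindent{\bf Notations.}
\begin{itemize}
\item Let $\theta=\min\{1,\nu\}$. Let $\theta'=\theta$ if $\nu<2$, and $\theta'=2$ if $\nu=2$. Then $\theta\le\theta'\le\nu<\theta+\theta'$. Fix $\delta>0$ with $\nu+2\delta\le\theta+\theta'$ and $\nu+2\delta\le m_i^*-2$ for $i\notin\hat I$.
\item The number $\eta>0$ is fixed and much smaller than $\delta$. The parameter set $\mathcal P$ consists of all $\xi=(\sigma_t,\lambda_t,p_t)_{t=1}^N$ with $\lambda:=\lambda_1>\lambda_0$ and with $(\sigma_t,\lambda_t/\lambda,p_t)\in\Pi\times\R\times M$ within distance at most $\eta$ of $(\sigma^*,1,q_t^*)$. We shrink this neighborhood and increase $\lambda_0$ when needed.
\item We put $m_t=A\sigma_t$ (a vector with entries $m_{t,i}$), $\eps_t=e^{-\lambda_t}$ and $\eps=e^{-\lambda}$.
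\item An exponent $a-$ means $a-C\eta$, with $C>0$ independent of $\eta$. Powers of $\lambda$ are absorbed in $O(\eps^{a-})$.
\item A function of the parameters is \emph{tame} if each of its derivatives is bounded by some power of $\lambda$.
\end{itemize}

The next lemma allows us to differentiate expansions.

\begin{lemma}\label{interp}
If $F=O(\eps^{a-})$ and each derivative of $F$ is $O(\eps^{-2})$, then on a slightly smaller parameter set each derivative of $F$ is $O(\eps^{a-})$.
\end{lemma}

\pf On balls of fixed radius, $\|D^jF\|_\infty\le C\|F\|_\infty+C\|F\|_\infty^{1-j/l}\|D^lF\|_\infty^{j/l}$. Take $l$ large.\qd

\section{An expansion around the blowup points}

\subsection{Coordinates and a modified problem}

Near each $q_t^*$ fix an isothermal coordinate $x$ with $g=e^\psi|dx|^2$ and $\psi(0)=|\nabla\psi(0)|=0$. Let $B_t=\{|x|<\tau\}$, with $\tau$ so small that the disks $3B_t$ are disjoint. Split $M$ into sets $\Omega_t\supset2B_t$. Let $r_t$ equal $|x|$ on $2B_t$ and be smooth and positive on $M\setminus\{q_t^*\}$.

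For $p$ near $q^*$ choose diffeomorphisms $\Phi_p$ of $M$, smooth in $p$, with $\Phi_{q^*}=\mathrm{id}$ and $\Phi_p(q_t^*)=p_t$. On $2B_t$ we take $\Phi_p$ to be a quadratic polynomial in the complex coordinate, chosen so that the conformal factor of $\Phi_p^*g$ again satisfies $\psi(0)=|\nabla\psi(0)|=0$. It is joined to the identity by a cut-off function.

We pull back $g$, $h$ and $G$ by $\Phi_p$ and keep their names. The centers are thus fixed, and the data depend smoothly on $p$. On $2B_t\times2B_t$ we have $G(x,z)=G_0(x-z)+\tilde\gamma(x,z)$ with $\tilde\gamma$ smooth. The functions $\tilde\gamma(\cdot,0)$ and $\gamma(\cdot,q_t^*)$ agree to first order at $0$. We write $Gw=\int_MG(\cdot,z)w(z)dV_g$.

For $\xi\in\mathcal P$ define, on $\Omega_t$,
\begin{gather*}
U_t=\eps_t^{-2}e^{V(r_t/\eps_t;\sigma_t)},\qquad
k_t=\ln h+m_t\ln r_t+2\pi\sum_{s=1}^Nm_sG(\cdot,q_s^*),\\
v^0=\ln U_t+k_t-k_t(0),\qquad\mu^0=e^{v^0},\qquad U=1_{B_t}e^{-\psi}U_t.
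\end{gather*}
The function $k_t$ is smooth; let $\bg_{t,i}=\nabla k_{t,i}(0)\in\R^2$. When all $\sigma_t$ equal $\hr/(2\pi N)$, we have
\begin{equation}\label{grad}
\sum_i\sigma_{t,i}\,\bg_{t,i}=\frac1{2\pi N}\nabla_{p_t}f_{\hr}(p),\qquad\text{and}\quad k_t(0)=H_t\ \text{ if }p=q(\hr).
\end{equation}

Fix $\zeta(y)=\zeta_0(|y|)y$, where $\zeta_0\ge0$ is smooth, compactly supported and equal to $1$ near $0$. For vector functions $w$ put
\[
Pw=w-w(0)-\eps_t\nabla w_1(0)\cdot\zeta(x/\eps_t)\one\quad\text{on }\Omega_t,\qquad T=PAG.
\]
The modified problem is
\begin{equation}\label{mod}
v=V(0;\sigma_t)+2\lambda_t+P(\ln h+AGe^v)\quad\text{on }\Omega_t,\qquad t=1,\dots,N.
\end{equation}
With $\mu=e^v$, it says that there are $c_t\in\R^n$ and $\beta_t\in\R^2$ such that
\begin{equation}\label{mod2}
\begin{gathered}
v=c_t+\ln h+AG\mu-\beta_t\cdot\zeta(x/\eps_t)\one\quad\text{on }\Omega_t,\\
v(0)=V(0;\sigma_t)+2\lambda_t,\qquad\nabla v_1(0)=0.
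\end{gathered}
\end{equation}
If all $\beta_t$ vanish and all $c_t$ are equal, then $u=(AG\mu)\circ\Phi_p^{-1}$ solves \eqref{sys} with $\rho=\int_M\mu$, and its density is $\mu\circ\Phi_p^{-1}$.

On $\Omega_t$ let $\omega_1=\ln(2+r_t/\eps_t)$ and $\omega_2=\eps_t^{-2}(1+r_t/\eps_t)^{-2-\eta}$. We use the norms
\[
\|\phi\|_X=\|\phi/\omega_1\|_\infty,\qquad\|w\|_Y=\|w/\omega_2\|_\infty.
\]
From \eqref{asy} and \eqref{ker},
\begin{equation}\label{basic}
\mu^0\le C\omega_2(1+r_t/\eps_t)^{-\nu/2},\qquad\|Tw\|_X\le C\|w\|_Y,\qquad\|Gw\|_\infty\le C\lambda\|w\|_Y.
\end{equation}
For the second bound, use \eqref{ker} in the variable $y=x/\eps_t$ on $B_t$. Elsewhere use the third bound and $\omega_1\ge c\lambda$. By Proposition \ref{inv}, the operator $\mathcal L\phi=\phi-T(\mu^0\phi)$ has a uniformly bounded inverse on $X$.

\subsection{A refined expansion inside the bubbling disks}

If $\nu=2$ we need one correction term. On $\R^2$ let
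\[
T_\infty w=W-W(0)-\nabla W_1(0)\cdot\zeta\,\one,\qquad W=AG_0*w.
\]
By Proposition \ref{inv} there is a unique $\varphi_t=O(\ln(2+|y|))$ with
\begin{equation}\label{phi1}
\varphi_t=T_\infty\big[e^{V(\cdot;\sigma_t)}(\varphi_t+\bg_t\cdot y)\big]-\bg_{t,1}\cdot\zeta\,\one.
\end{equation}
It is odd, satisfies $|\varphi_t|\le C|y|$, and depends smoothly on the parameters. On $\Omega_t$ put
\[
\varphi^\eps=1_{B_t}\,\eps_t\varphi_t(x/\eps_t),\qquad\mu'=U(\varphi^\eps+\bg_t\cdot x).
\]
If $\nu<2$, set $\varphi_t=0$, $\varphi^\eps=0$ and $\mu'=0$.

\begin{proposition}\label{P1}
There is $\delta_0>0$ such that, for $\xi\in\mathcal P$, problem \eqref{mod} has exactly one solution $v=v^0+\phi$ with $\|\phi\|_X\le\delta_0$. The map $\xi\mapsto\phi\in L^\infty$ is smooth and tame, and
\begin{equation}\label{est}
\|\phi\|_X=O(\eps^{\theta-}),\qquad\|\phi-\varphi^\eps\|_X+\|\mu-U-\mu'\|_Y=O(\eps^{\theta'-}).
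\end{equation}
\end{proposition}

\pf
\step{Step 1. The error.} On $M$ let
\[
W_s=V(r_s/\eps_s;\sigma_s)+m_s\lambda_s-\mathbf I(\sigma_s)+m_s\big(2\pi G(\cdot,q_s^*)+\ln r_s\big).
\]
By \eqref{asy}, $W_s-2\pi m_sG(\cdot,q_s^*)=O((\eps_s/r_s)^{\nu-})$ on $M$, and this difference is $O(\eps^{\nu-})$ in $C^2(M\setminus B_s)$. Hence $\int_MW_s=O(\eps^{\nu-})$ and
\[
-\Delta_gW_s=A1_{B_s}U-2\pi m_s+O(\eps^{\nu-}).
\]
Green's representation and summation over $s$ give, with an error bounded in $C^1$,
\begin{equation}\label{pot}
\ln h+AGU=V(r_t/\eps_t;\sigma_t)+m_t\lambda_t-\mathbf I(\sigma_t)+k_t+O(\eps^{\nu-})\quad\text{on }\Omega_t.
\end{equation}
Therefore \eqref{mod} reads
\begin{equation}\label{fp}
\begin{gathered}
\mathcal L\phi=E+T\big(\mu^0(e^\phi-1-\phi)\big),\\
E=T(\mu^0-U)-\eps_t\bg_{t,1}\cdot\zeta(x/\eps_t)\one+O(\eps^{\nu-}).
\end{gathered}
\end{equation}
We have $|\mu^0-U|\le C|x|U_t$ on $B_t$, and $\mu^0=O(\eps^{\nu-})$ outside the disks. So $\|\mu^0-U\|_Y$ and $\|E\|_X$ are $O(\eps^{\theta-})$.

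\step{Step 2. Existence and uniqueness.} For $\delta_0<\nu/4$, \eqref{basic} gives $\mu^0\omega_1^2e^{\delta_0\omega_1}\le C\omega_2$. Thus the last term in the first line of \eqref{fp} has Lipschitz constant at most $Cr$ on the ball $\|\phi\|_X\le r\le\delta_0$. For small $\delta_0$ the contraction principle gives a unique solution, and $\|\phi\|_X=O(\eps^{\theta-})$. This proves \eqref{est} when $\nu<2$.

\step{Step 3. The case $\nu=2$.} Now $\|\mu^0-U-U\bg_t\cdot x\|_Y$ and $\|(\mu^0-U)\varphi^\eps\|_Y$ are $O(\eps^{2-})$. Hence, in $X$,
\begin{equation}\label{st3}
\mathcal L(\phi-\varphi^\eps)=T\mu'-\eps_t\bg_{t,1}\cdot\zeta(x/\eps_t)\one-\varphi^\eps+O(\eps^{2-}).
\end{equation}
The measure $\mu'dV_g$ is odd on each disk. It satisfies $\int|x||\mu'|=O(\eps^{2-})$, and $\mu'=O(\eps^{2-})$ near $\partial B_t$. So $G\mu'=O(\eps^{2-})$ outside the disks and at their centers.

For the same reason, on $B_t$ only the kernel $G_0$ acting on $1_{B_t}\mu'$ contributes more than $O(\eps^{2-})$ in $C^1$. Extending that integral to $\R^2$ costs another $O(\eps^{2-})$. Thus
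\[
T\mu'=1_{B_t}\,\eps_tT_\infty\big[e^V(\varphi_t+\bg_t\cdot y)\big](x/\eps_t)+O(\eps^{2-}).
\]
By \eqref{phi1}, the right side of \eqref{st3} is $O(\eps^{2-})$. This gives \eqref{est}.

\step{Step 4. Tameness.} Regard \eqref{mod} as an equation for $\phi$ in the fixed space $L^\infty(M)^n$. By Lemma \ref{smooth}, all $\xi$-derivatives of $v^0$ are $O(\lambda)$. Those of $\zeta(x/\eps_t)$ and of the volume form are bounded. The $p$-derivatives of $G(x,z)$ and of $\nabla_xG(q_t^*,z)$ are bounded as well.

By \eqref{basic}, every derivative of the equation with respect to $(\xi,\phi)$ is therefore bounded by a power of $\lambda$ on $\{\|\phi\|_\infty\le1\}$. The linearization at the solution has an inverse bounded by $C$ on $X$, hence by $C\lambda$ on $L^\infty$. Repeated differentiation of the equation proves tameness.\qd

We record some consequences. Outside $\bigcup_t\frac12B_t$ we have $\mu=O(\eps^{\nu-})$. Since $U_t$ is radial, $\mu'dV_g$ is odd and $\int_{B_t}|x|^2U_t=O(\eps^{\nu-})$, estimate \eqref{est} gives
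\begin{equation}\label{mom}
\int_{B_t}\chi\mu\,dV_g=2\pi\sigma_t\chi(0)+O(\eps^{\theta'-})\|\chi\|_{C^2}.
\end{equation}
Also $G\mu(q_t^*)=GU(q_t^*)+O(\eps^{\theta'-})$. With \eqref{pot} and \eqref{mod2} we obtain
\begin{align}
\tilde\sigma_t:=\frac1{2\pi}\int_{\Omega_t}\mu\,dV_g&=\sigma_t+O(\eps^{\theta'-}),\label{mass}\\
c_t&=-(m_t-2)\lambda_t+\mathbf I(\sigma_t)-k_t(0)+O(\eps^{\theta'-}).\label{ct}
\end{align}
The functions $\tilde\sigma_t$, $c_t$ and $\beta_t$ are tame. By Lemma \ref{interp}, these expansions may be differentiated.

\subsection{Two Pohozaev identities}

On $B=B_t$ put $\tilde\mu=e^\psi\mu$. By \eqref{mod2},
\begin{equation}\label{loc}
\ln\tilde\mu=AG_0*(1_B\tilde\mu)+\tilde k-\beta_t\cdot\zeta(x/\eps_t)\one,
\end{equation}
where
\[
\tilde k=c_t+\ln h+\psi+A\int_B\tilde\gamma(\cdot,z)\mu\,dV_g+A\int_{M\setminus B}G(\cdot,z)\mu\,dV_g.
\]
Applying \eqref{mom} on every disk gives
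\begin{equation}\label{ktil}
\nabla\tilde k=\nabla(k_t+\psi)+O(\eps^{\theta'-})\quad\text{on }B.
\end{equation}

\begin{proposition}\label{P2}
There are invertible matrices $\mathcal M_t(\xi)$ such that $F_t=\eps_t^{-1}\mathcal M_t\beta_t$ satisfies, together with all derivatives,
\[
F_t=2\pi\sum_i\sigma_{t,i}\,\bg_{t,i}+O(\eps^{\theta'-}).
\]
\end{proposition}

\pf Multiply the gradient of the $i$-th equation in \eqref{loc} by $\tilde\mu_i$, integrate over $B$ and sum over $i$. The convolution term drops out, because $A$ is symmetric and $\nabla G_0$ is odd. With $\mathcal M_t=\sum_i\int_B\tilde\mu_i(\nabla\zeta)(x/\eps_t)dx$, we get
\[
F_t=\sum_i\Big(\int_B\tilde\mu_i\nabla\tilde k_i-\int_{\partial B}\tilde\mu_i\,\mathbf n\Big).
\]
The expansion follows from \eqref{ktil} and \eqref{mom}. The matrix $\mathcal M_t$ is tame and equals $-\sum_i\int e^{V_i}\nabla V_i\otimes\zeta+o(1)$. Its main term is a positive multiple of the identity, since $V_i'<0$. Lemma \ref{interp} gives the derivative bounds.\qd

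Let $K_i=e^{k_{t,i}-k_{t,i}(0)}$, and let $\bar K_i(r)$ be the mean of $e^\psi K_i$ over $|x|=r$. Then $\bar K_i=1+\frac14L_{it}r^2+O(r^4)$, where $L_{it}=\Delta(e^\psi K_i)(0)$. When $m^*=4$, $\sigma_s=\sigma^*$ for all $s$, and $p=q^*$, this is the number in \eqref{aL}.

For the rest of this subsection write $m_i=m_{t,i}$ and $I_i=I_i(\sigma_t)$. Let $\iota=1$ if $\nu=2$, and $\iota=0$ otherwise. For $i\in\hat I$ put
\[
D_{it}=\int_B\Big(\bar K_i-1-\frac\iota4L_{it}|x|^2\Big)\frac{dx}{|x|^{m_i}}-\frac{2\pi\tau^{2-m_i}}{m_i-2}+\int_{\Omega_t\setminus B}\frac{K_i}{r_t^{m_i}}dV_g.
\]
If $\nu=2$, put also
\begin{align*}
J_i&=\int_{\R^2}|y|^2\big(e^{V_i}Z_{0,i}-(2-m_i)e^{I_i}|y|^{-m_i}1_{|y|>1}\big)dy,\\
\mathcal C_t&=\sum_i\int_{\R^2}e^{V_i}\varphi_{t,i}\,\bg_{t,i}\cdot y\,dy.
\end{align*}
If $\nu<2$, set $J_i=\mathcal C_t=0$. All these are smooth functions of $(\sigma_s,p_s)_s$.

\begin{proposition}\label{P3}
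If $\beta_t=0$, then $\pi\Lambda(\tilde\sigma_t)=\mathcal R_t(\xi)+O(\eps^{\nu+2\delta-})$, where
\begin{align*}
\mathcal R_t={}&\sum_{i\in\hat I}(2-m_i)e^{I_i}D_{it}\eps_t^{m_i-2}\\
&+\iota\eps_t^2\Big\{\sum_i\frac{L_{it}}4\Big[J_i+2\pi(2-m_i)e^{I_i}\int_0^{\lambda_t+\ln\tau}e^{(4-m_i)s}ds\Big]-\mathcal C_t\Big\}.
\end{align*}
\end{proposition}

\pf Test the gradient of \eqref{loc} with $\tilde\mu_ix$ and symmetrize the double integral. With $\sigma^B=\frac1{2\pi}\int_B\tilde\mu$, we obtain
\[
\pi\Lambda(\sigma^B)=\sum_i\Big(\tau\int_{\partial B}\tilde\mu_i-\int_B\tilde\mu_i\,x\cdot\nabla\tilde k_i\Big).
\]
By \eqref{est}, $\tilde\mu_i=U_{t,i}e^\psi K_i(1+\varphi_i^\eps+O(\eps^{\theta'-}))$. Moreover $\int_B|x|U_t=O(\eps^{\theta-})$. We insert \eqref{ktil} and integrate by parts, using $\operatorname{div}(xU_{t,i})=U_{t,i}Z_{0,i}(x/\eps_t)$. The term containing $\varphi^\eps$ equals $-\eps_t^2\mathcal C_t+O(\eps^{3-})$.

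Next we expand $\Lambda(\tilde\sigma_t)$ about $\sigma^B$, where $\nabla\Lambda=4-2m_t+O(\eps^{\theta'-})$. The result is
\begin{equation}\label{poh}
\pi\Lambda(\tilde\sigma_t)=\sum_i\Big(\int_B\bar K_iU_{t,i}Z_{0,i}\,dx+(2-m_i)\int_{\Omega_t\setminus B}K_iU_{t,i}\,dV_g\Big)-\eps_t^2\mathcal C_t+O(\eps^{\theta+\theta'-}).
\end{equation}
Let $U_i^\infty=(2-m_i)e^{I_i}\eps_t^{m_i-2}|x|^{-m_i}$. Then $\int_{\R^2}U_{t,i}Z_{0,i}=0$, and by \eqref{asy}
\[
|U_{t,i}Z_{0,i}-U_i^\infty|\le C|U_i^\infty|\min\{1,(\eps_t/|x|)^{\nu-}\}.
\]
Write the first integral in \eqref{poh} as
\[
\int_B\Big(\bar K_i-1-\frac\iota4L_{it}|x|^2\Big)U_{t,i}Z_{0,i}-\int_{\R^2\setminus B}U_{t,i}Z_{0,i}+\frac\iota4L_{it}\int_B|x|^2U_{t,i}Z_{0,i}.
\]
For $i\notin\hat I$, the whole $i$-th summand of \eqref{poh} is $O(\eps^{\min\{2,m_i^*-2\}-})$. For $i\in\hat I$, replace $U_{t,i}Z_{0,i}$ by $U_i^\infty$ in the first two terms above, and use \eqref{asy} on $\Omega_t\setminus B$. This produces the term with $D_{it}$, with an error $O(\eps^{\theta+\theta'-})$. If $\nu=2$, the third term rescales to the term with $J_i$ in $\mathcal R_t$, with an error $O(\eps^{4-})$.\qd

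\section{Comparison between the bubbles}

\subsection{Matching}\label{match}

Write $\lambda_t=\kappa_t\lambda$ with $\kappa_1=1$. Let $z=(\sigma_t,\kappa_t,p_t)_t$, $z^*=(\sigma^*,1,q_t^*)_t$ and $\rho(\xi)=2\pi\sum_t\tilde\sigma_t$. We use local coordinates on $\Pi$ and $\Gamma_N$. For given $(\lambda,\hr)$, consider the square system
\begin{equation}\label{S}
\mathcal S(z;\lambda,\hr):=\Big(\big(\tfrac{c_1-c_t}\lambda\big)_{t\ge2},\ \big(\tfrac{F_t}{2\pi}\big)_t,\ \pr\rho(\xi)-\hr\Big)=0.
\end{equation}
Its solutions give solutions of \eqref{sys} with $\pr\rho=\hr$. By \eqref{mass}, \eqref{ct} and Proposition \ref{P2}, $\mathcal S=\mathcal S^0+O(\eps^{\theta'-})$ with all derivatives. The three components of $\mathcal S^0$ are
\begin{gather*}
\kappa_t(m_t-2)-(m_1-2)+\lambda^{-1}\big[k_t(0)-k_1(0)-\mathbf I(\sigma_t)+\mathbf I(\sigma_1)\big],\\
\sum_i\sigma_{t,i}\,\bg_{t,i},\qquad\pr\Big(2\pi\sum_t\sigma_t\Big)-\hr.
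\end{gather*}
They are smooth in $\lambda^{-1}$ up to $\lambda^{-1}=0$, and they vanish at $z=z^*$, $\lambda^{-1}=0$, $\hr=\rho^*$.

We claim that $D_z\mathcal S^0$ is invertible at this point. With $m=A\sigma^*$, an element of its kernel satisfies
\[
\dot\kappa_t(m-2)+A(\dot\sigma_t-\dot\sigma_1)=0,\qquad\dot\sigma_t\cdot(m-2)=0.
\]
Pairing with $A^{-1}(m-2)$ and using \eqref{norm} gives $\dot\kappa_t=0$. So all $\dot\sigma_t$ are equal, and by the third component they vanish. Then $\dot p=0$ by \eqref{grad} and $(G)$.

Hence, for $\lambda>\lambda_0$ and $\hr\in\mathcal U$, system \eqref{S} has exactly one solution $z(\lambda,\hr)$ in a fixed neighborhood of $z^*$. It is smooth, with bounded derivatives. Likewise $\mathcal S^0=0$ has a solution $z^0$, smooth in $(\lambda^{-1},\hr)$. We have $z-z^0=O(\eps^{\theta'-})$, and by Lemma \ref{interp} the same holds for derivatives.

This defines the family $(u,\rho)(\lambda,\hr)$, which is smooth into $C^2(M)^n\times\R^n$ by elliptic regularity. By \eqref{est}, it blows up at $q^*$ as $(\lambda,\hr)\to(\infty,\rho^*)$. Moreover $v(\eps_ty)-2\lambda_t-V(y;\sigma_t)\to0$ in $C^2_{loc}$, and $\nabla v_1(0)=0$. With \eqref{est}, this shows that $p_t$ is the only maximum point of the density $\mu_1$ near $q_t^*$. It is non-degenerate, and the maximum is $e^{2\lambda_t}$.

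Now let $\hat z$ be given by
\[
\sigma_t=\frac{\hr}{2\pi N},\qquad\kappa_t=1+\frac{\ell_t}{\lambda},\qquad p=q(\hr).
\]
By \eqref{bdef} and \eqref{grad}, $\mathcal S^0(\hat z)=((\lambda^{-1}b_t)_{t\ge2},0,0)$. So $z^0-\hat z=-\mathcal B^{-1}\mathcal S^0(\hat z)$, where $\mathcal B$ is the average of $D_z\mathcal S^0$ over the segment from $\hat z$ to $z^0$. This matrix is smooth in $(\lambda^{-1},\hr)$.

At $\lambda^{-1}=0$, the first component of the linear system is
\[
\dot\kappa_t(m-2)+A(\dot\sigma_t-\dot\sigma_1)=-b_t.
\]
By \eqref{bdef} it gives $\dot\kappa_t=0$ and $\dot\sigma_t-\dot\sigma_1=-A^{-1}b_t$. Therefore
\begin{equation}\label{diff}
\tilde\sigma_t-\tilde\sigma_1=-\lambda^{-1}A^{-1}b_t+\lambda^{-2}\mathcal B_t(\lambda^{-1},\hr)\,b+O(\eps^{\theta'-}),
\end{equation}
with smooth matrices $\mathcal B_t$. If $\hat\xi$ is the point of $\mathcal P$ corresponding to $\hat z$, then also
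\begin{equation}\label{xi}
\xi-\hat\xi=O(|b|+\eps^{\theta'-}).
\end{equation}
The error bounds in \eqref{diff} and \eqref{xi} hold for all $\lambda$-derivatives.

\subsection{The expansion of $\Lambda_{I,N}$}\label{expL}

Since $\Lambda$ is quadratic and $\rho/(2\pi N)$ is the mean of the $\tilde\sigma_t$,
\begin{equation}\label{var}
\Psi=\frac1{N^2}\sum_{s<t}(\tilde\sigma_t-\tilde\sigma_s)\cdot A(\tilde\sigma_t-\tilde\sigma_s)+\frac1N\sum_t\Lambda(\tilde\sigma_t).
\end{equation}
By \eqref{diff}, the first sum equals $Q\lambda^{-2}$ up to two errors. One has $j$-th derivative $O(|b|^2\lambda^{-3-j})$. The other is $O(|b|\eps^{\theta'-}+\eps^{2\theta'-})$ with all $\lambda$-derivatives.

For the second sum we use Proposition \ref{P3}. Along the family its error is a tame function of $(\lambda,\hr)$, so Lemma \ref{interp} applies to it. All derivatives of $\mathcal R_t$ are $O(\eps^{\nu-})$. By \eqref{xi}, we may replace $\mathcal R_t(\xi)$ by $\mathcal R_t(\hat\xi)$ at the cost of $O(|b|\eps^{\nu-}+\eps^{\nu+\theta'-})$, again with derivatives. Since
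\[
|b|\eps^{\theta'-}\le|b|^2\lambda^{-3-j}+\lambda^{3+j}\eps^{2\theta'-},
\]
we conclude that
\[
\Psi=\frac Q{\lambda^2}+\frac1{\pi N}\sum_t\mathcal R_t(\hat\xi)+\mathcal E,
\]
with $\mathcal E$ as in \eqref{main}.

At $\hat\xi$ we have $\lambda_t=\lambda+\ell_t$. If $\nu<2$, this is \eqref{main} with
\[
\alpha_i=\frac{m_i-2}{\pi N}e^{I_i}\sum_tD_{it}e^{-(m_i-2)\ell_t}.
\]
If $\nu=2$, put $\ell_t'=\ell_t+\ln\tau$ and use
\begin{gather*}
e^{-(m_i-2)\lambda}=e^{-2\lambda}+(4-m_i)\Theta_i,\\
e^{-2\lambda}\int_0^{\lambda+\ell_t'}e^{(4-m_i)s}ds=e^{(4-m_i)\ell_t'}\Theta_i+e^{-2\lambda}\int_0^{\ell_t'}e^{(4-m_i)s}ds.
\end{gather*}
This gives \eqref{main} with smooth coefficients. At $\rho^*$ we find $\alpha_i^*=N^{-1}e^{I_i}\sum_te^{-2\ell_t}L_{it}$ and
\begin{equation}\label{a0}
\alpha_0^*=\frac1{\pi N}\sum_te^{-2\ell_t}\Big\{\mathcal C_t+\sum_i\Big[2e^{I_i}D_{it}+\pi e^{I_i}\ell_t'L_{it}-\frac14J_iL_{it}\Big]\Big\}.
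\end{equation}
If $b(\rho^*)=0$, then $e^{-(m_i^*-2)\ell_t}=e^{H_{it}-H_{i1}}$. Also $K_ir_t^{-m_i^*}=e^{-H_{it}}h_ie^{2\pi m_i^*\sum_sG(\cdot,q_s^*)}$ on $\Omega_t$. Formulas \eqref{aD} and \eqref{aL} follow.

\subsection{Every blowup solution belongs to the family}\label{all}

Let $u^k$ be as in Definition \ref{def}. Then $\ln\mu^k=c^k+\ln h+AG\mu^k$ with constants $c^k\in\R^n$.

\step{Step 1. The local masses.} Test the gradient of this equation with $\mu_i^k\mathbf X$, where the vector field $\mathbf X$ is supported in $B_t$ and equals $x$ near $0$. The symmetrized kernel $\mathbf X(x)\cdot\nabla_xG+\mathbf X(z)\cdot\nabla_zG$ is bounded, and it is continuous at each point $(q_s^*,q_{s'}^*)$. Its value is $-1/(2\pi)$ at $(q_t^*,q_t^*)$ and zero at the others. In the limit we get $\Lambda(\varpi_t\rho^*/(2\pi))=0$. So $\varpi_t=1/N$, and the mass in $B_t$ tends to $2\pi\sigma^*$.

\step{Step 2. The limit profile.} Let $\bar\eps_k^{-2}=\max_i\max_{\bar B_t}\mu_i^k$ be attained at $x^k$; then $x^k\to0$ and $\bar\eps_k\to0$. Put $w^k(y)=\ln\mu^k(x^k+\bar\eps_ky)+2\ln\bar\eps_k\le0$. By Green's representation, $\nabla w^k$ is bounded. Along a subsequence, the components in a nonempty set $J$ converge locally to functions $w_i$, and the others tend to $-\infty$. Moreover
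\[
\nabla w_i=\sum_{j\in J}a_{ij}\nabla G_0*e^{w_j}\qquad(i\in J).
\]
Test this with $e^{w_i}\zeta_0(|y|/R)y$, symmetrize and let $R\to\infty$. The mass vector $\sigma'\le\sigma^*$ of the limit then satisfies $\Lambda(\sigma')=0$. By Lemma \ref{alg}(3), $\sigma'=\sigma^*$. So $J=I$, the limit is $V(\cdot;\sigma^*)$ up to translation and dilation, and no mass is lost at infinity.

\step{Step 3. Convergence in $X$.} In the rescaled disk,
\[
w^k(y)-w^k(0)=-\frac A{2\pi}\int\ln\frac{|y-z|}{|z|}\,e^{w^k+\psi}dz+O(1),
\]
the integral being over the rescaled $2B_t$. Split it at $|z|=R$. The outer part has small mass and bounded density, so we may use \eqref{ker} there. For every $\epsilon>0$ and large $k$ we get
\[
|w_i^k(y)+m_i^*\ln(2+|y|)|\le\epsilon\ln(2+|y|)+C_\epsilon.
\]
In particular, a maximum point $p_t^k$ of $\mu_1^k$ in $B_t$ lies at distance $O(\bar\eps_k)$ from $x^k$.

By Lemma \ref{smooth}, the relation $\ln\mu^k(p_t^k)=V(0;\sigma_t^k)+2\lambda_t^k$ defines $\lambda_t^k$ and $\sigma_t^k\to\sigma^*$. For $v^k=\ln\mu^k\circ\Phi_{p^k}$, the last estimate and the local convergence give
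\[
\sup_{B_t}|v^k-v^0|/\omega_1\to0.
\]
Outside the disks $v^k=c^k+O(1)$. Evaluating on $\partial B_t$ gives $c_i^k=-(m_i^*-2+o(1))\lambda_t^k$ for every $t$. Hence $\lambda_t^k/\lambda_1^k\to1$ and $\|v^k-v^0\|_X\to0$.

So $\xi^k\in\mathcal P$ for large $k$, and $v^k$ satisfies \eqref{mod2} with $\beta_t=0$ and equal constants $c_t$. It is therefore the solution of Proposition \ref{P1}, and $z^k\to z^*$ solves \eqref{S} with $\hr=\pr\rho^k$. By uniqueness, $(u^k,\rho^k)=(u,\rho)(\lambda_1^k,\pr\rho^k)$. As every subsequence has a further subsequence with this property, it holds for all large $k$.

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{T1}}

Parts (1) and (3) were proved in Section 4. If $\rho=c\hr$, then $\Lambda_{I,N}(\rho)=\frac{2}{\pi N}c(1-c)\sum_i\hr_i$. Hence
\begin{equation}\label{coord}
\rho\mapsto(\pr\rho,\Lambda_{I,N}(\rho))\ \text{ is a diffeomorphism near }\rho^*.
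\end{equation}
If $\partial_\lambda\Psi=0$, it follows that $\partial_\lambda\rho=0$, so $\partial_\lambda u$ solves \eqref{lin}. It is nonzero, since the maximum $e^{2\lambda}$ of $\mu_1$ has nonzero derivative.

Conversely, let $\phi$ solve \eqref{lin} at $u=u(\lambda,\hr)$. Let $\mu_s$ be the density of $u+s\phi$ with the same $\rho$. Then, in $C^1$,
\[
\ln\mu_s=c_s+\ln h+AG\mu_s+O(s^2).
\]
The maxima of $\mu_{s,1}$ are non-degenerate. As in Subsection \ref{all}, they define a smooth curve $\xi_s$ in $\mathcal P$, with height $\lambda_s$.

The function $\ln\mu_s\circ\Phi_{p_s}$ solves \eqref{mod} up to $O(s^2)$. Since the linearization of \eqref{mod} is invertible, it differs by $O(s^2)$ from the exact solution at $\xi_s$. Consequently $\rho(\xi_s)=\rho+O(s^2)$ and $\mathcal S(z_s;\lambda_s,\hr)=O(s^2)$. The invertibility of $D_z\mathcal S$ gives $z_s=z(\lambda_s,\hr)+O(s^2)$. Therefore
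\[
u+s\phi=u(\lambda_s,\hr)+O(s^2),\qquad\Psi(\lambda_s,\hr)=\Psi(\lambda,\hr)+O(s^2).
\]
Differentiating at $s=0$ gives $\phi=\dot\lambda\,\partial_\lambda u$ and $\dot\lambda\,\partial_\lambda\Psi=0$. This proves (2).\qd

By Theorem \ref{T1} and \eqref{coord}, blowup solutions with parameters $\rho^k$ correspond one to one to sequences of roots $\lambda^k\to\infty$ of
\begin{equation}\label{scalar}
\Psi(\lambda,\pr\rho^k)=\Lambda_{I,N}(\rho^k).
\end{equation}
In particular, (U) and (ND) hold if $\partial_\lambda\Psi\ne0$ for all large $\lambda$ and all $\hr$ near $\rho^*$.

\subsection{Proof of Theorem \ref{T2}}

By \eqref{main}, $\lambda^2\Psi\to Q(\rho^*)$ and $\lambda^3\partial_\lambda\Psi\to-2Q(\rho^*)$ as $(\lambda,\hr)\to(\infty,\rho^*)$. So $\Psi$ has the sign of $Q(\rho^*)$ and tends to zero monotonically, with nonzero derivative. For large $k$, equation \eqref{scalar} has exactly one large root if $Q(\rho^*)\Lambda_{I,N}(\rho^k)>0$, and none otherwise. This root tends to infinity.\qd

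\subsection{Proof of Theorem \ref{T3}}

Write $\Lambda^k=\Lambda_{I,N}(\rho^k)$ and $\hr^k=\pr\rho^k$. By \eqref{par},
\[
|b(\hr^k)|^2\le C|\hr^k-\rho^*|^2\le C|\Lambda^k|.
\]
Let $\Theta(\lambda)=\lambda e^{-2\lambda}$ if $m^*=4$ and $\alpha^*\ne0$, and $\Theta(\lambda)=e^{-\nu\lambda}$ otherwise.

Suppose $\lambda^k\to\infty$ and $|\Lambda^k|\le Ce^{-\nu\lambda^k/2}$. Then $|\hr^k-\rho^*|\le Ce^{-\nu\lambda^k/4}$. So in the exponential terms of \eqref{main} we may replace $\hr^k$ by $\rho^*$, with an error $o(e^{-\nu\lambda^k})$. For $j=0,1$ this gives
\begin{equation}\label{T3e}
\partial_\lambda^j\Psi(\lambda^k,\hr^k)=-(-\nu)^j(\bar\alpha+o(1))\Theta(\lambda^k)+o(|\Lambda^k|).
\end{equation}
By \eqref{main}, roots $\lambda^k\to\infty$ of \eqref{scalar} satisfy $|\Lambda^k|\le o(|\Lambda^k|)+Ce^{-\nu\lambda^k/2}$. Hence \eqref{T3e} applies to them, and $\Lambda^k=-(\bar\alpha+o(1))\Theta(\lambda^k)$. This forces $\bar\alpha\Lambda^k<0$.

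In that case define $\bar\lambda^k\to\infty$ by $\bar\alpha\Theta(\bar\lambda^k)=-\Lambda^k$. Every such sequence of roots has $\lambda^k-\bar\lambda^k\to0$. On $[\bar\lambda^k-1,\bar\lambda^k+1]$, \eqref{T3e} shows that $\partial_\lambda\Psi\ne0$ and that $\Psi-\Lambda^k$ changes sign. So there is exactly one root, and it is simple.\qd

\subsection{Proof of Theorem \ref{T4}}

We have $\partial_\lambda\Theta_i=-(m_i-2)\Theta_i+\iota e^{-2\lambda}$. If $m^*=4$, then $\max_i\Theta_i\ge\lambda e^{-2\lambda}$, because $\min_im_i\le4$. Also $Q\asymp-|b|^2$. Hence \eqref{main} gives, for $j=0,1,2$ and as $(\lambda,\hr)\to(\infty,\rho^*)$,
\begin{equation}\label{sg}
(-1)^{j+1}\partial_\lambda^j\Psi=(j+1)!\,(1+o(1))\frac{|Q(\hr)|}{\lambda^{2+j}}+\nu^j\sum_{i\in\hat I}(\alpha_i^*+o(1))\Theta_i.
\end{equation}

\step{Step 1. Uniqueness.} If all $\alpha_i^*>0$, or if $b\equiv0$ and all $\alpha_i^*<0$, then \eqref{sg} gives $\partial_\lambda\Psi\ne0$.

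Suppose now that $\alpha^*>0$ and $|b|\ge cd^l$, where $d=|\hr-\rho^*|$. Take any sequence $(\lambda,\hr)\to(\infty,\rho^*)$. Along a subsequence, either $d\lambda\to0$ or $d\lambda\ge c'>0$. In the first case $\Theta_i=(1+o(1))\Theta_i(\lambda,\rho^*)$, so the sum in \eqref{sg} is positive. In the second case $|Q|\ge c''\lambda^{-2l}$ dominates the exponential terms. In both cases $\partial_\lambda\Psi>0$.

\step{Step 2. Non-uniqueness.} Suppose that for every large $\lambda_1$ there are points $\hr$, arbitrarily close to $\rho^*$, such that $\Psi(\cdot,\hr)$ has a zero in $[\lambda_1,\infty)$. Since $\Psi\to0$ as $\lambda\to\infty$, this function takes some value twice in $[\lambda_1,\infty)$, and it has a critical point in between. Then (U) and (ND) both fail, by Theorem \ref{T1}. It remains to find such zeros.

In part (2) with $\alpha^*<0$, we have $\Psi(\lambda_1,\rho^*)>0$, and hence $\Psi(\lambda_1,\hr)>0$ for $\hr$ near $\rho^*$. If $b(\hr)\ne0$, then $\Psi(\lambda,\hr)<0$ for large $\lambda$. This gives the zero.

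In part (1) with mixed signs, take $i\in\hat I$ and $\hr=\pr(\rho^*-sA^{-1}\mathbf e_i)$, where $\mathbf e_i$ is the $i$-th unit vector and $s>0$ is small. Then $m_i(\hr)$ is smaller than all other $m_j(\hr)$, and hence $m_i(\hr)<4$. So $\Theta_i$ dominates as $\lambda\to\infty$, and $\Psi(\cdot,\hr)$ eventually has the sign of $-\alpha_i^*$. Both eventual signs thus occur arbitrarily near $\rho^*$. If $\Psi(\lambda_1,\rho^*)=0$ we are done. Otherwise, choose $\hr$ whose eventual sign is opposite to that of $\Psi(\lambda_1,\rho^*)$.

\step{Step 3. At most two solutions.} Let all $\alpha_i^*<0$. At a zero of $\partial_\lambda\Psi$, \eqref{sg} gives
\[
2|Q|\lambda^{-3}=(\nu+o(1))\sum_i|\alpha_i^*|\Theta_i.
\]
The case $j=2$ of \eqref{sg} then gives $\partial_\lambda^2\Psi>0$ there. So $\Psi(\cdot,\hr)$ has at most one large critical point, and \eqref{scalar} has at most two large roots.\qd

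\begin{example}[The exponent in \eqref{par} is optimal]\label{E2}\rm
Take $M$ and $A$ as in Example \ref{E1}, with $N=2$, $\rho^*=(16\pi,16\pi)$ and $h_1=h_2=h$. Fix $q_1^*\ne q_2^*$. Choose $h$ so that $h(q_1^*)\ne h(q_2^*)$, $q^*$ is critical, and $D^2\ln h(q_t^*)$ is a large negative multiple of the identity. Then $(G)$ holds and $\alpha_i^*<0$.

On the torus, $H_2-H_1=\ln(h(q_2)/h(q_1))\,\one$. So $|b(\hr)|\asymp|m_1-m_2|\asymp d=|\hr-\rho^*|$. For small $d>0$, \eqref{sg} gives
\[
\Psi\big(\tfrac12\ln\tfrac1d,\hr\big)>0,\qquad\Psi\big(2\ln\tfrac1d,\hr\big)\asymp-\frac{d^2}{\ln^2d}.
\]
Half of the latter value is attained twice. Hence there are two distinct sequences of blowup solutions whose common parameters satisfy
\[
|\Lambda_{I,N}(\rho^k)|\asymp\frac{|\rho^k-\rho^*|^2}{\ln^2|\rho^k-\rho^*|}.
\]
These parameters satisfy \eqref{par} with any exponent larger than $2$.
\end{example}

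\appendix
\section{An invertibility result}

Let $X_\infty$ be the space of vector functions on $\R^2$ with finite norm $\|\phi/\ln(2+|y|)\|_\infty$.

\begin{proposition}\label{inv}
For $\sigma\in\Pi$ near $\sigma^*$, the operator $\mathcal L_\infty\phi=\phi-T_\infty(e^V\phi)$ is invertible on $X_\infty$. For $\xi\in\mathcal P$, the operator $\mathcal L$ is invertible on $X$, and $\|\mathcal L^{-1}\|\le C$.
\end{proposition}

\pf
\step{Step 1. The limit operator.} The map $\phi\mapsto T_\infty(e^V\phi)$ is compact. Indeed, by \eqref{ker} it is a norm limit of the maps obtained by cutting off $e^V$. The images of the unit ball under each of these are bounded in $C^1_{loc}$, and equal a bounded multiple of $\ln(2+|y|)$ plus a uniformly bounded function. So it suffices to prove injectivity.

If $\mathcal L_\infty\phi=0$, then for some $c\in\R^n$ and $\beta\in\R^2$
\[
\phi=AG_0*(e^V\phi)+c-\beta\cdot\zeta\,\one,\qquad\phi(0)=0,\qquad\nabla\phi_1(0)=0.
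\]
Pair this with $e^V\partial_lV$. Since $\partial_lV=AG_0*(e^V\partial_lV)$ and $\int e^V\partial_lV=0$, we get $\sum_i\int e^{V_i}\partial_lV_i\,\beta\cdot\zeta=0$ for $l=1,2$. As $V_i'<0$, this gives $\beta=0$.

So $\phi$ solves the linearized system. Its radial part vanishes at the origin, hence identically. Thus $\int e^V\phi=0$, and the integral formula shows that $\phi$ is bounded. By Proposition \ref{known}(2), $\phi$ is a combination of $\partial_1V$ and $\partial_2V$. Since $D^2V_1(0)$ is invertible and $\nabla\phi_1(0)=0$, we conclude that $\phi=0$.

\step{Step 2. The uniform bound.} Suppose that $\lambda^k\to\infty$, $\|\phi^k\|_X=1$ and $\|\mathcal L\phi^k\|_X\to0$. Along a subsequence, the functions $T(\mu^0\phi^k)(\eps_ty)$ converge in $C^1_{loc}$ to some $\phi_t\in X_\infty$. So $\phi^k(\eps_ty)\to\phi_t$ locally uniformly.

For bounded $y$, the kernel $\tilde\gamma$ and the region outside $B_t$ contribute $O(\eps_t)$ to these functions. By \eqref{basic} and dominated convergence, $\mathcal L_\infty\phi_t=0$. Hence $\phi_t=0$ for every $t$.

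The first bound in \eqref{basic} now gives $\|\mu^0\phi^k\|_Y\to0$, and the second gives $\|\phi^k\|_X\to0$. This is a contradiction. Since $\phi\mapsto T(\mu^0\phi)$ is compact for each $\xi$, the Fredholm alternative completes the proof.\qd

\end{document}
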